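# Magnetic nulls in nonlinear axion-dilaton electrodynamics: When does the axion field reach its catastrophic value?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Einstein-Maxwell-aether-axion model of Balakin and Galimova, in which the Maxwell term is multiplied by $\cos Y$, with $Y$ the rescaled axion field. Earlier homogeneous analyses concluded that an axion starting from the minimum of its potential never reaches the catastrophic value $Y=\pi/2$. We prove this for the Bianchi-I model with full back-reaction and an arbitrary guiding function, and we establish nonlinear stability of the equilibrium. Our main result is that the protection fails without homogeneity. For a constant guiding function, an open set of analytic data of the fully coupled system, with $Y=0$ and no symmetry, produces an infinite electromagnetic field in finite time. The singularity forms at a null point of the magnetic field, and that field may be arbitrarily weak. For long-wavelength fields we obtain a criterion: apart from borderline cases, the catastrophe occurs precisely when the field has a null and the axion velocity exceeds a threshold.

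## I. Introduction

### A. On the catastrophic regime in nonlinear axion-dilaton electrodynamics

Axion electrodynamics couples a pseudoscalar $\phi$ to the invariant $F^*_{mn}F^{mn}$ [1]. Balakin and Galimova [2] proposed a periodic extension based on the invariant

$$
\mathcal I=\tfrac14\left[\cos Y\,F_{mn}F^{mn}+\beta\sin Y\,F^*_{mn}F^{mn}\right],\qquad Y=\frac{\phi}{\beta},\quad \beta=\frac{\Phi_*}{2\pi}. \tag{1}
$$

The guiding function $\Phi_*$ depends on the expansion $\Theta=\nabla_kU^k$ of the dynamic aether [3]. In a Bianchi-I Universe a magnetic field $B$ then induces the electric field

$$
E=\beta B\tan Y . \tag{2}
$$

The question is whether $Y$ can reach $\pm\pi/2$.

In [2] this question was treated with frozen scale factors and a specially chosen constant $\Phi_*$. The answer was negative for motion starting in $|Y|<\pi/2$, and the equilibrium was shown to be stable against linear homogeneous fluctuations. Balakin, Bochkarev and Nizamieva [4] removed the aether, included the gravitational back-reaction, and integrated the Bianchi-I equations numerically. Starting from $Y=0$, they found large but finite electric flares and concluded that the catastrophic value is unreachable. The construction was later extended to magnetohydrodynamics [5]. We know of no treatment of the question for inhomogeneous fields.

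### B. Prologue: On the barrier built by a magnetic field

Let $\mathbf D=\cos Y\,\mathbf E-\beta\sin Y\,\mathbf B$ be the displacement and put $\mathbf P=\mathbf D+\beta\mathbf B$. The electromagnetic energy density is

$$
\frac{|\mathbf P-\beta(1-\sin Y)\mathbf B|^2}{2\cos Y}+\frac12\cos Y\,|\mathbf B|^2 . \tag{3}
$$

At fixed $\mathbf P\neq0$ it diverges as $Y\to\pi/2$, and this barrier reflects the axion. Initially, when $Y=0$ and $\mathbf E=0$, we have $\mathbf P=\beta\mathbf B$. The barrier therefore has a hole at each null of the magnetic field. Nondegenerate zeros of a vector field in three dimensions survive small perturbations, so the hole should be robust. This is only a heuristic, and Section IV supplies the proof.

Related mechanisms are known in gravitation. Anisotropy produces a singularity where a nonminimal gravitational coupling vanishes [6]. Spikes in Gowdy spacetimes form where the coefficient of a potential wall has a zero [7].

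### C. Motivation of the work

The conclusions of [2,4] are meant to describe the early Universe, whose magnetic field need not be uniform. We therefore ask how far they extend, and obtain three answers.

a) They hold for all expanding Bianchi-I solutions of the type considered in [2] with $|Y|<\pi/2$, for every guiding function (Result 1).

b) They fail for an open set of inhomogeneous data, with the Einstein and aether equations fully included (Result 2). This is the main result.

c) For long-wavelength fields, the presence of a null decides which behavior occurs (Result 3).

The analytic tools are standard. We use a monotone expansion variable in the manner of Wald [8], shrinking domains of analyticity as in the abstract Cauchy-Kovalevskaya theorem [9], and time-integrated analytic norms as in Chemin [10].

### D. How is the paper arranged?

Section II puts the field equations in evolutionary form. Section III treats the Bianchi-I model, and Section IV treats inhomogeneous fields. Section V discusses the results and their limits.

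## II. Einstein-Maxwell-aether-axion model

### A. The action functional

We use the action of [2], with its choice $C_3=-C_1$:

$$
\begin{aligned}
-S=\int d^4x\sqrt{-g}\,\Big\{&\frac1{2\kappa}\Big[R+2\Lambda+\lambda(U_mU^m-1)+C_2\Theta^2+\frac{C_1}{2}f_{ik}f^{ik}+C_4DU_mDU^m\Big]\\
&+\Psi_0^2\Big[m_A^2\beta^2(1-\cos Y)-\frac12\nabla_k\phi\nabla^k\phi\Big]+\mathcal I\Big\}.
\end{aligned} \tag{4}
$$

Here $f_{ik}=\nabla_iU_k-\nabla_kU_i$, $DU^m=U^k\nabla_kU^m$ and $F^*_{mn}F^{mn}=4\,\mathbf E\cdot\mathbf B$. Throughout we assume

$$
\Lambda>0,\qquad m_A>0,\qquad \Gamma\equiv1+\tfrac32C_2>0 .
$$

The letter $C$ without an index denotes a positive constant that may change from line to line. The symbol $\asymp$ denotes two-sided bounds with positive constants.

### B. Master equations for a constant guiding function

In this subsection and in Section IV, $\beta$ is constant and $C_1+C_4\ne0$. We write

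$$
ds^2=N^2(dx^0)^2-h_{ij}dX^idX^j,\qquad U=\sqrt{1+h_{ij}u^iu^j}\;n+u^i\partial_i , \tag{5}
$$

where $n$ is the unit normal to the slices. A prime denotes $\partial/\partial x^0$.

#### 1. Equations for the electromagnetic field

Let $\mathcal B,\mathcal E,\mathcal P$ be the vectors $\mathbf B,\mathbf E,\mathbf P$ multiplied by $\sqrt h$, and let $G_{ij}=Nh_{ij}/\sqrt h$. The Maxwell equations are $\operatorname{div}\mathcal B=\operatorname{div}\mathcal P=0$ and

$$
\mathcal B'=-\operatorname{curl}(G\mathcal E),\qquad \mathcal P'=\operatorname{curl}\mathcal H, \tag{6}
$$

$$
\mathcal E=\frac{\mathcal P-\beta(1-\sin Y)\mathcal B}{\cos Y},\qquad
\mathcal H=G\left[\cos Y\,\mathcal B-\beta(1-\sin Y)\mathcal E\right]. \tag{7}
$$

Here div and curl are the coordinate operators. Equations (6) preserve the two divergence conditions.

#### 2. Equation for the axion field

Variation with respect to $Y$ gives

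$$
\Box Y=\mathcal S\equiv-m_A^2\sin Y-\frac{1}{\Psi_0^2\beta^2}\Big[\tfrac12\sin Y\,(E^2-B^2)+\beta\cos Y\,\mathbf E\cdot\mathbf B\Big]. \tag{8}
$$

#### 3. Equations for the gravitational and vector fields

Put $q=(h_{ij},u^i,N)$. Up to a divergence, the Einstein-aether Lagrangian is the cosmological term plus a quadratic form in $(h',u',\partial q)$, with coefficients analytic in $q$. It contains no $N'$. Let $K_{ij}=h'_{ij}/2N$, with trace $K$ and traceless part $\hat K_{ij}$. At $u=0$ the part quadratic in the velocities is

$$
\frac{N\sqrt h}{2\kappa}\Big[\hat K_{ij}\hat K^{ij}-\frac{2\Gamma}{3}K^2+\frac{C_1+C_4}{N^2}h_{ij}u^{i\prime}u^{j\prime}\Big]. \tag{9}
$$

This form is nondegenerate, and it remains so for small $u$. The Euler-Lagrange equations for $h$ and $u$ can therefore be solved for $(h'',u'')$. The result is a sum of three kinds of terms, with coefficients analytic in $(q,Y)$:

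- terms linear in the spatial derivatives of $(q',\partial q)$;
- terms of degree at most two in $(q',\partial q)$ and the first derivatives of $Y$;
- terms quadratic in $(\mathcal E,\mathcal B)$.

#### 4. The constraints

Restore the shift $N^i$ temporarily, and let $\Xi_0,\Xi_i$ be the variations of $S$ with respect to $N,N^i$ at fixed $h,u$. They contain no second time derivatives (see [11] for a general discussion). At zero shift, a diffeomorphism generated by $\eta$ gives

$$
\delta N=(N\eta^0)'+\eta^i\partial_iN,\qquad \delta N^i=\eta^{i\prime}-N^2h^{ij}\partial_j\eta^0 .
$$

When all the other field equations hold, invariance of $S$ implies

$$
N\Xi_0'=\partial_j(N^2h^{ij}\Xi_i),\qquad \Xi_i'=\Xi_0\,\partial_iN . \tag{10}
$$

We use the uniqueness part of the theorem in [9]. A quasilinear first-order system solved for the time derivatives, with coefficients continuous in time and holomorphic in the other arguments, has locally at most one spatially holomorphic solution with given data. Applied to (10), together with analytic continuation along each slice, it shows that initially vanishing constraints remain zero for the solutions constructed below.

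## III. First application: The Bianchi-I model with an arbitrary guiding function

### A. Reduced master equations

In this section $\beta(\Theta)$ is any smooth positive function. As in [2], the scale factors are $a,b,c$, the aether is $U=\partial_t$, the magnetic field is $B=B_0/(ab)\neq0$ along the third axis, and the displacement vanishes. The last condition is (2). Initially $\Theta>0$ and $|Y|<\pi/2$.

Let $\sigma_i$ be the deviations of the three Hubble rates from $\Theta/3$. We define

$$
\mathcal K=\tfrac12\sum_i\sigma_i^2+\tfrac12\kappa\Psi_0^2\dot\phi^2,\qquad
W_B=\frac{B^2}{2}\Big(\cos Y+\beta^2\frac{\sin^2Y}{\cos Y}\Big),
$$

$$
W(\phi,\Theta,B)=\Psi_0^2m_A^2\beta^2(1-\cos Y)+W_B . \tag{11}
$$

After the cyclic potential $A_3$ is eliminated, (4) reduces to the Routhian

$$
\kappa L=abc\left[\mathcal K-\tfrac13\Gamma\Theta^2-\Lambda-\kappa W\right].
$$

The term $W_\Theta=\partial W/\partial\Theta$ enters the momentum conjugate to the volume, as in [12]. We put $p=\frac23\Gamma\Theta+\kappa W_\Theta$. Variation of the lapse gives

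$$
\Theta p=\tfrac13\Gamma\Theta^2+\Lambda+\mathcal K+\kappa W . \tag{12}
$$

Since $W_B\propto(ab)^{-2}$, the remaining equations become, after using (12),

$$
\dot p=-2\mathcal K-\tfrac43\kappa W_B,\qquad
\dot\sigma_i+\Theta\sigma_i=-2\kappa W_B\left(\delta_{i3}-\tfrac13\right),\qquad
\ddot\phi+\Theta\dot\phi=-\frac{W_\phi}{\Psi_0^2}. \tag{13}
$$

The aether equation only determines $\lambda$ [2].

### B. Can the axion overcome a uniform barrier?

While $\cos Y>0$ we have $W\ge0$, so (12) gives $\Theta p\geq\Lambda$. Hence $\Theta$ and $p$ stay positive, and $p$ decreases by (13). Completing the square in (12) gives

$$
\varrho\equiv\frac{3p^2}{4\Gamma}-\Lambda=\mathcal K+\kappa W+\frac{3\kappa^2}{4\Gamma}W_\Theta^2 . \tag{14}
$$

Thus $\varrho$ is nonnegative and decreasing, whatever the guiding function.

Equation (12) also gives $\Lambda/p(0)\le\Theta\le3p(0)/\Gamma$. Therefore $\beta$, $1/\beta$ and $d\beta/d\Theta$ are bounded. The shear is bounded too, so $|B(t)|\ge|B(0)|e^{-Ct}$. From $\kappa W_B\le\varrho$ we obtain

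$$
\frac1{\cos Y}\le1+\frac{2\varrho}{\kappa\beta^2B^2}. \tag{15}
$$

Consequently $\cos Y$ cannot tend to zero at a finite time.

The argument also covers the Lagrangians $\mathcal L(\mathcal I)$ of [4], provided that $\mathcal L(0)=0$, $\mathcal L'>0$ and $\mathcal L$ is unbounded. At zero displacement $\mathcal I=W_B$. One replaces $W_B$ by $\mathcal L(\mathcal I)$ in the sum (11) and by $\mathcal I\mathcal L'(\mathcal I)$ in (13). Then $\kappa\mathcal L(\mathcal I)\le\varrho(0)$ bounds $W_B$, which proves that the flares of [4] starting from $Y=0$ are finite.

### C. On the nonlinear stability of the equilibrium state

We return to the action (4) and put

$$
Q=Y\sin Y\left[\Psi_0^2m_A^2\beta^2+\tfrac12\beta^2B^2(2+\tan^2Y)\right]\ge0 .
$$

Direct differentiation gives

$$
\phi W_\phi=Q-\tfrac12B^2Y\sin Y,\qquad
W_\Theta=\frac{1}{\beta}\frac{d\beta}{d\Theta}\left(\beta\,\partial_\beta W|_Y-\phi W_\phi\right),
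$$

where $0\le\beta\,\partial_\beta W|_Y\le2W$. For $|Y|<\pi/2$ we also have

$$
B^2\le CW_B,\qquad \phi^2\le CQ,\qquad \phi^2\le CW,\qquad W\le Q+W_B .
$$

Hence $|W_\Theta|\le C(Q+W_B)$. Since $W_\Theta$ is bounded by (14), it follows that $\varrho\le C(\mathcal K+W_B+Q)$. Equations (13) now give

$$
\dot\varrho\le-C^{-1}(\mathcal K+W_B),\qquad
\frac{d}{dt}\left(\Psi_0^2\phi\dot\phi\right)\le C(\mathcal K+W_B)-\tfrac12Q . \tag{16}
$$

We have $|\phi\dot\phi|\le C\varrho$. For small $\chi>0$, the function $\varrho+\chi\Psi_0^2\phi\dot\phi$ is therefore comparable to $\varrho$, and its derivative is at most $-C^{-1}\varrho$. So $\varrho$ decays exponentially.

The first equation in (13) determines $\dot\Theta$ whenever $\Delta\equiv\frac23\Gamma+\kappa W_{\Theta\Theta}\neq0$. All variables stay in a compact set on bounded time intervals, so a solution can end only if $\inf|\Delta|=0$. This is impossible for constant $\beta$. It is also impossible for small $\varrho(0)$, since then $W_{\Theta\Theta}=O(Y^2+B^2)=O(\varrho(0))$. We have proved the following.

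**Result 1.** *For any smooth positive guiding function, every solution described in Section III A obeys (15) and $\varrho(t)\le C\varrho(0)e^{-t/C}$ as long as it exists, with $C$ depending on the data. It exists for all $t\ge0$ unless $\Delta$ approaches zero, and in particular if $\Phi_*$ is constant or $\varrho(0)$ is small. For every global solution, $Y,E,B,\sigma_i\to0$ and $\Theta\to\sqrt{3\Lambda/\Gamma}$ exponentially.*

## IV. Second application: A Universe with an inhomogeneous magnetic field

### A. The initial state

Let $\beta$ be constant. Without the electromagnetic field, the isotropic model obeys

$$
\ddot Y+\Theta\dot Y+m_A^2\sin Y=0,\qquad
\tfrac13\Gamma\Theta^2=\Lambda+\kappa\Psi_0^2\beta^2\left[\tfrac12\dot Y^2+m_A^2(1-\cos Y)\right]. \tag{17}
$$

We call the expanding solution with $Y(0)=0$, $\dot Y(0)=\omega>0$ and unit initial scale factor the *field-free solution*. Its initial expansion is denoted by $\Theta_0$.

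Follow the orbit through $(Y,\dot Y)=(\pi/2,0)$ backwards in time. Since $\Theta\le C(1+|\dot Y|)$, it reaches $Y=0$ with a finite velocity $\omega_c$. Orbits of the planar system (17) do not cross, and its energy decreases. Thus for $\omega<\omega_c$ the field stays in $|Y|<\pi/2$ forever. For $\omega>\omega_c$ it passes from $0$ to $\pi/2$ with $\dot Y>0$ on the whole closed interval.

Let $\mathbf b$ be a real-analytic, periodic, divergence-free field with $\max|\mathbf b|<\Psi_0\beta\omega$. For a length $L>0$, we prescribe on a torus

$$
\begin{gathered}
h_{ij}=\delta_{ij},\qquad K_{ij}=\tfrac13\Theta_0\delta_{ij},\qquad U=n,\qquad DU=0,\\
Y=0,\qquad \mathbf E=0,\qquad \mathbf B=\mathbf b(X/L),\qquad n(Y)=\sqrt{\omega^2-\frac{B^2}{\Psi_0^2\beta^2}} .
\end{gathered} \tag{18}
$$

These data satisfy the constraints exactly. Both $f_{ik}$ and $DU$ vanish on the slice, so the $C_1$ and $C_4$ terms do not contribute. The momentum constraint holds because $K_{ij}$ is constant and the matter carries no momentum. The Hamiltonian constraint is

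$$
\tfrac13\Gamma\Theta_0^2=\Lambda+\tfrac12\kappa\left[\Psi_0^2\beta^2n(Y)^2+B^2\right],
$$

which holds by the choice of $n(Y)$. The conditions $Y=0$ and $\mathbf E=0$ are those used in [2,4].

### B. The key equations: The axion field as a clock

Assume $\omega>\omega_c$. We choose $x^0=Y$ and put $\tau=\pi/2-Y$. The axion equation (8) becomes an equation for the lapse:

$$
N'=\tfrac12Nh^{ij}h'_{ij}-N^3\mathcal S . \tag{19}
$$

Put $v=(h',u',\partial q/\partial X)$. Let $\mathcal Z$ be the list consisting of the components of $v$ and the quadratic monomials in $(\mathcal E,\mathcal B)$. Section II B and (19) give

$$
q'=\mathcal A,\qquad v'=\mathcal C^k\,\frac{\partial(v,\mathcal A)}{\partial X^k}+\mathcal Q . \tag{20}
$$

Here $\mathcal A$ and $\mathcal Q$ are polynomials in $\mathcal Z$ of degree at most one and two, respectively. Their coefficients and the matrices $\mathcal C^k$ are analytic in $(q,Y)$, *including at $Y=\pi/2$*. The equation for the last block of $v$ is $(\partial q)'=\partial\mathcal A$, so the definition of that block is preserved.

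The field-free solution $(\bar q,\bar v)(Y)$ solves (20) and is smooth on $[0,\pi/2]$. We set $y=(y_q,y_v)=(q-\bar q,\,v-\bar v)$.

We introduce an amplitude $\varepsilon$ and an inverse length $\ell$. From now on $\mathcal B,\mathcal E,\mathcal P,\mathcal H$ are measured in units of $\varepsilon$, and points are labelled by

$$
x=\ell X-\xi(Y),\qquad \zeta=\xi' .
$$

The symbols $\partial$ and curl now refer to $x$. The system becomes

$$
y'=J(Y)y+Z_y,\qquad \mathcal B'=Z_{\mathcal B},\qquad \mathcal P'=Z_{\mathcal P}, \tag{21}
$$

where $Z_y=(Z_q,Z_v)$ and

$$
\begin{aligned}
Z_q&=R_q+\zeta\cdot\partial y_q, &
Z_v&=R_v+\ell\,\mathcal C^k\partial_k(v,\mathcal A)+\zeta\cdot\partial y_v,\\
Z_{\mathcal B}&=-\ell\operatorname{curl}(G\mathcal E)+\zeta\cdot\partial\mathcal B,\qquad &
Z_{\mathcal P}&=\ell\operatorname{curl}\mathcal H+\zeta\cdot\partial\mathcal P .
\end{aligned}
$$

The bounded matrix $J$ is the linearization of $(\mathcal A,\mathcal Q)$ in $y$ at zero electromagnetic field, and $R_q,R_v$ are the remainders. Each term of a remainder is either at least quadratic in $y$ or carries a factor $\varepsilon^2$. The only singular coefficient occurs in (7), which now reads

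$$
\mathcal E=\frac{\mathcal P}{\sin\tau}-\beta\tan\frac\tau2\,\mathcal B,\qquad
\mathcal H=G\left[\sin\tau\,\mathcal B-\beta(1-\cos\tau)\mathcal E\right]. \tag{22}
$$

We make the origin follow the null of $\mathcal P$ by choosing

$$
\zeta=-\ell\,\big[(\partial\mathcal P)^{-1}\operatorname{curl}\mathcal H\big]_{x=0}. \tag{23}
$$

Then $Z_{\mathcal P}$ vanishes at $x=0$.

Fix a real, invertible, traceless matrix $M$. We consider real-analytic data at $Y=0$ that satisfy all the constraints and extend holomorphically to the polydisc $|\ell X^i|\le4$. On this polydisc we require

$$
|y|+|\mathcal B-M\ell X|+|\mathcal P-\beta M\ell X|<\delta_0,\qquad 0<\varepsilon,\ell<\delta_0 . \tag{24}
$$

For small $\delta_0$, the implicit function theorem gives a real zero of $\mathcal P$ at $\ell X=O(\delta_0)$. We take this zero as $\xi(0)$. In the shifted coordinate $x$, the deviations $y$, $\mathcal B-Mx$ and $\mathcal P-\beta Mx$ are at most $C\delta_0$ on $|x_i|\le3$.

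### C. Solution of the key equations

#### 1. The norms

Fix $\nu\in(\frac12,1)$. For a power series $z=\sum_\alpha z_\alpha(\tau)x^\alpha$ whose coefficients are continuous on $0<\tau\le\pi/2$, define

$$
\|z\|_\tau=\sum_\alpha|z_\alpha(\tau)|\,\tau^{\nu|\alpha|},\qquad
[z]_k=\sup_\tau\tau^{-k}\|z\|_\tau+\int_0^{\pi/2}\tau^{-k}\|\partial z\|_\tau\,d\tau . \tag{25}
$$

Here $\|\partial z\|_\tau=\sum_\alpha|\alpha||z_\alpha|\tau^{\nu(|\alpha|-1)}$. The Leibniz rule gives $[z\tilde z]_{k+\tilde k}\le[z]_k[\tilde z]_{\tilde k}$. By Taylor expansion, analytic functions of $q$ therefore have bounded norm $[\cdot]_0$ when $[y_q]_0$ is small.

#### 2. The linear estimate

Suppose that either $k\le0$, or $k=\nu$ and $z$ has no constant term. Suppose also that, for every $\alpha$,

$$
|z_\alpha(\tau)|\le|z^0_\alpha|+\int_\tau^{\pi/2}|Z_\alpha(s)|\,ds .
$$

Then

$$
[z]_k\le C\Big(\|z^0\|_{\pi/2}+\int_0^{\pi/2}s^{-k}\|Z\|_s\,ds\Big). \tag{26}
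$$

To see this, put $j=\nu|\alpha|-k\ge0$. The supremum in (25) is controlled because $\tau^j\le s^j$ for $\tau\le s$. For the integral, exchange the order of integration and use

$$
\int_0^s|\alpha|\,\tau^{j-\nu}d\tau=\frac{|\alpha|\,s^{j+1-\nu}}{j+1-\nu}\le\frac{C\,s^j}{1-\nu}.
$$

The last step follows from $j\ge\nu(|\alpha|-1)$. Summing over $\alpha$ proves (26). This estimate recovers the spatial derivative lost in (21).

#### 3. The nonlinear terms

Consider the complex Banach space of deviations $z=(y,\ \mathcal B-Mx,\ \mathcal P-\beta Mx)$ in which the last entry has no constant term. Its norm is

$$
[z]=[y_q]_0+[y_v]_{2\nu-2}+[\mathcal B-Mx]_{\nu-1}+[\mathcal P-\beta Mx]_\nu . \tag{27}
$$

Let $[z]\le\delta$, with $\delta$ small. The constants below do not depend on $\delta,\varepsilon,\ell$.

The norm $[Mx]_\nu$ is finite because $\nu<1$. From (22) and the product rule,

$$
[\mathcal E]_{\nu-1}+[G\mathcal E]_{\nu-1}+[\mathcal B]_{\nu-1}+[\mathcal P]_\nu+[\mathcal H]_\nu+[\mathcal Z]_{2\nu-2}+[\mathcal A]_{2\nu-2}\le C . \tag{28}
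$$

More precisely, $\|\mathcal H\|_\tau\le C(\delta+\tau)\tau^\nu$. A first Taylor coefficient is at most $\tau^{-\nu}$ times the norm $\|\cdot\|_\tau$. Hence $\partial\mathcal P|_{x=0}=\beta M+O(\delta)$ is invertible, and

$$
|\zeta|\le C\ell(\delta+\tau). \tag{29}
$$

The degrees of $\mathcal A$ and $\mathcal Q$ in $\mathcal Z$ give

$$
\|R_q\|_\tau\le C(\delta^2+\varepsilon^2)\tau^{2\nu-2},\qquad
\|R_v\|_\tau\le C(\delta^2+\varepsilon^2)\tau^{4\nu-4}.
$$

The power $\tau^{2\nu-2}$ is integrable because $\nu>\frac12$. Every other term in (21) is $O(\ell)$ times a bounded coefficient times the derivative of a quantity bounded in (27) or (28). The integral parts of the norms control these terms. Therefore

$$
\int_0^{\pi/2}\left(\|Z_q\|_\tau+\tau^{2-2\nu}\|Z_v\|_\tau+\tau^{1-\nu}\|Z_{\mathcal B}\|_\tau+\tau^{-\nu}\|Z_{\mathcal P}\|_\tau\right)d\tau\le C(\delta^2+\varepsilon^2+\ell). \tag{30}
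$$

#### 4. The fixed point

Let $\mathcal Tz$ be the solution of the linear equations (21) with the given data, where the sources $Z$ are evaluated on $z$. By (23), its $\mathcal P$-component has no constant term.

The propagator of $y'=Jy$ from $s$ to $\tau\le s$ is bounded and independent of $x$. Its off-diagonal blocks are $O(s)$, and $s\le Cs^{2-2\nu}$. So the hypothesis of (26) holds coefficient by coefficient:

- for $y_q$, with source $C(|Z_q|+s^{2-2\nu}|Z_v|)$;
- for $y_v$, with source $C(|Z_q|+|Z_v|)$;
- for the two electromagnetic deviations, with sources $Z_{\mathcal B}$ and $Z_{\mathcal P}$.

The data have norm at most $C\delta_0$, since $(\pi/2)^\nu<3$. Combining (26) and (30) gives

$$
[\mathcal Tz]\le C(\delta_0+\delta^2+\varepsilon^2+\ell).
$$

We choose first $\delta$ and then $\delta_0$ so that the right side is at most $\delta/4$.

Each Taylor coefficient of $\mathcal Tz$ depends holomorphically on $z$. Around any point with $[z]\le\delta/4$, the ball $[z]\le\delta$ contains a complex disc of radius $3\delta/4$ in every direction. Cauchy's formula then bounds the derivative of $\mathcal T$ by $1/3$. Thus $\mathcal T$ is a contraction of the ball of radius $\delta/4$.

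The fixed point is real, because $\mathcal T$ preserves real series. It is holomorphic in $x$ and solves (21) in

$$
\Omega=\{\,0<\tau\le\pi/2,\ \ |x_i|<\tau^\nu\,\}. \tag{31}
$$

By Section II B 4, it satisfies all the field equations there.

### D. What happens at the null point?

The metric coefficients and $u$ remain within $\delta$ of their field-free values. In particular the lapse is bounded, and $\xi$ converges by (29). The region $\Omega$ therefore closes to a point in finite proper time.

The faces of $\Omega$ move inwards with speed at least $(C\ell)^{-1}$. For small $\ell$ they outrun light and any aether wave of given finite speed, so no signal enters $\Omega$ from outside.

Equations (22) and (27) give

$$
\|\mathcal E-\beta\cot\tau\,Mx\|_\tau+\|\mathcal B-Mx\|_\tau\le C\delta\,\tau^{\nu-1}. \tag{32}
$$

Where $\max_i|x_i|\ge\frac12\tau^\nu$, the invertibility of $M$ gives $|Mx|\asymp\tau^\nu$. There, for small $\delta$ and $\tau\to0$, the electric field dominates:

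$$
|\mathbf E|\asymp\varepsilon\,\tau^{\nu-1},\qquad -F_{mn}F^{mn}=2(E^2-B^2)\asymp\varepsilon^2\tau^{2\nu-2}. \tag{33}
$$

Next consider the line $x=0$. By (29) it is timelike for small $\tau$. Put $\mathbf j=\operatorname{curl}(Mx)$, and let the field-free value of $G_{ij}$ at $\tau=0$ be $G_*\delta_{ij}$. From (29) and (32),

$$
\operatorname{curl}(G\mathcal E)\big|_{x=0}=\frac{\beta G_*\mathbf j+O(\delta+\tau)}{\tau},\qquad
\zeta\cdot\partial\mathcal B\big|_{x=0}=O\Big(\frac{\ell(\delta+\tau)^2}{\tau}\Big).
$$

If $\mathbf j\ne0$ and $\delta$ is small, integration of (21) gives $|\mathcal B|\asymp\ell\ln(1/\tau)$ on this line. There $\mathcal P=0$, so $\mathcal E=-\beta\tan(\tau/2)\mathcal B$ is negligible. Hence

$$
F_{mn}F^{mn}\big|_{x=0}\asymp\varepsilon^2\ell^2\ln^2\tau\qquad(\tau\to0). \tag{34}
$$

We have proved the main statement of the paper.

**Result 2.** *Let $\Phi_*$ be constant, $C_1+C_4\ne0$ and $\omega>\omega_c$. For every $\nu\in(\frac12,1)$ and every real invertible traceless $M$, there is $\delta_0>0$ with the following property. All real-analytic data at $Y=0$ that satisfy the constraints and (24) generate a solution of the full Einstein-Maxwell-aether-axion equations in $\Omega$.*

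*In $\Omega$ one has $\cos Y>0$, and $Y\to\pi/2$ at its tip, which is reached in finite proper time. The electric field and the invariant $F_{mn}F^{mn}$ diverge according to (33). If $\operatorname{curl}(Mx)\ne0$, the invariant also diverges along a timelike curve, according to (34).*

Condition (24) is open and imposes no symmetry. Omitting $u$ and setting all $C_i=0$ gives the same result for the Einstein-Maxwell-axion model of [4] with $\mathcal L(\mathcal I)=\mathcal I$.

### E. Which magnetic fields lead to the catastrophe?

We return to the data (18).

1) Suppose that $\omega>\omega_c$ and that $\mathbf b$ has a nondegenerate zero. Place it at the origin, let $M$ be the Jacobian matrix of $\mathbf b$ there, and take $\ell=1/(\varepsilon L)$.

In the gauge $x^0=Y$ the data have $N=1/n(Y)$, $h'_{ij}=\frac23N\Theta_0\delta_{ij}$ and $u'=-\partial N/\partial X$. On the polydisc,

$$
\mathcal B=\varepsilon^{-1}\mathbf b(\varepsilon\ell X)=M\ell X+O(\varepsilon),\qquad \mathcal P=\beta\mathcal B,\qquad y=O(\varepsilon^2).
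$$

Choosing $\varepsilon$ small and then $L$ large gives (24). Thus the open set in Result 2 is nonempty. The strength of $\mathbf b$ away from the null plays no role.

2) Suppose that $\mathbf b$ has no zero, or that $\omega<\omega_c$. Fix $T>0$ and use the gauge $N=1$. By Section II B, the equations take the form

$$
\dot w=\mathcal N(w)+\mathcal M^k(w)\,\partial w/\partial X^k .
$$

Here $w$ consists of $h,u,Y$, their first derivatives, and $\mathcal B,\mathcal P$. The coefficients are analytic for $\cos Y>0$ and small $u$.

For each $X_0$, let $\bar w(t;X_0)$ be the homogeneous solution with the values (18) taken at $X_0$. It exists on $[0,T]$ with $\cos Y>0$. This follows from Result 1 where $\mathbf b\ne0$, and from Section IV A where $\mathbf b=0$. These solutions depend continuously on $X_0$, so they form a compact family.

Put $x=(X-X_0)/(\mu L)$. On $|x_i|\le4$ the data differ from $\bar w(0;X_0)$ by $O(\mu)$. We repeat the fixed-point argument for $w-\bar w$, without time weights, with $\zeta=0$, and with radius $r(t)=2-t/T$ in place of $\tau^\nu$. The analogue of (26) follows from

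$$
\int_s^T|\alpha|\,r^{|\alpha|-1}dt\le T\,r(s)^{|\alpha|}.
$$

The map sends the ball of radius $\delta$ into the ball of radius $C[\mu+\delta^2+(\mu L)^{-1}]$, uniformly in $X_0$. Choose $\delta$ small, then $\mu$ small, then $L$ large. We obtain solutions on $|x_i|<1$, $0\le t\le T$, within $\delta$ of $\bar w$. They agree on overlaps by uniqueness, and they satisfy the constraints by (10).

The two cases give the following criterion.

**Result 3.** *Let $\Phi_*$ be constant and $C_1+C_4\ne0$, and consider the data (18).*

*(i) If $\mathbf b$ has a nondegenerate zero and $\omega>\omega_c$, the catastrophe of Result 2 occurs for all sufficiently large $L$.*

*(ii) If $\mathbf b$ has no zero, or if $\omega<\omega_c$, then for every $T$ and all sufficiently large $L$ the solution is regular on the whole torus for $0\le t\le T$, with $\cos Y$ bounded away from zero.*

As an example, take $\omega>\omega_c$ and

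$$
\mathbf b=b_0\left(\sin X^2,\ \sin X^3,\ \sin X^1+d\right),
$$

where superscripts label coordinates and $b_0\neq0$ obeys the bound imposed before (18). For $|d|<1$ this field has nondegenerate nulls with nonzero curl, so both (33) and (34) occur, however small $b_0$ is. For $|d|>1$ the uniform part removes the nulls, and case (ii) applies.

## V. Discussion and conclusions

1. In the Bianchi-I model the barrier is impenetrable for every guiding function. Result 1 replaces the frozen-background argument of [2] and the numerical evidence of [4] by the bound (15). It also replaces linear stability by nonlinear exponential relaxation. The protection comes from the magnetic flux and needs no special choice of $\Phi_*$.

2. Starting from the minimum of the potential does not by itself exclude the catastrophe. The axion reaches $Y=\pi/2$ at a magnetic null, and the electromagnetic invariant becomes infinite. This is consistent with stability of the equilibrium, because it requires $\omega>\omega_c$. In the homogeneous model, by contrast, no finite velocity is sufficient.

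3. The singularity is not driven by a concentration of energy. In $\Omega$, the electromagnetic energy density is $O(\varepsilon^2\tau^{2\nu-1})$ and tends to zero, and the metric stays close to the field-free one. Since $\nu$ can be taken close to $\frac12$, with correspondingly smaller $\delta_0$, the growth in (33) comes arbitrarily close to $\tau^{-1/2}$.

4. The results have definite limits. Results 2 and 3 assume a constant guiding function, as does the catastrophe analysis in [2]. We have not decided whether a nonconstant $\Phi_*(\Theta)$ can prevent the inhomogeneous singularity. Openness is proved in the analytic topology, and stability under merely smooth perturbations would need a hyperbolic formulation such as that of [13]. Result 2 says nothing about the solution outside $\Omega$. Result 3 leaves out the case $\omega=\omega_c$ and fields whose zeros are all degenerate, and in its part (ii) the required $L$ depends on $T$.
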